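# Colour-octet ¹S₀ production of J/ψ in deep inelastic scattering at next-to-leading order in the k_T-factorization approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the complete next-to-leading-order impact factor for the production of a $c\bar c$ pair in the $^1S_0[8]$ state by a virtual photon and an off-shell gluon. The dependence on the photon virtuality, the gluon transverse momentum and the quark mass is exact. The one-loop vertex is given in closed form in terms of three scalar triangles, and its infrared poles cancel against real emission. The resulting contribution to $J/\psi$ electroproduction is finite up to and including $z=1$ and needs no phenomenological cutoff.

## 1 Introduction

The size of the colour-octet contributions to $J/\psi$ production has been disputed since nonrelativistic QCD (NRQCD) factorization was proposed [1]. Deep inelastic scattering offers a comparatively clean test, and at small $x$ it is naturally described by $k_T$-factorization [2].

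Baranov and Zotov [3] combined the two formalisms at tree level and compared them with HERA data. Their octet $2\to2$ subprocesses diverge when the emitted gluon is soft. As they noted, the cure is the one-loop correction to the $2\to1$ subprocesses, which was not known for an off-shell gluon. They therefore kept all propagators a distance $q^2_{\rm reg}$ away from their poles.

For on-shell gluons, next-to-leading-order (NLO) results exist for photoproduction [4, 5] and for the singlet channel in electroproduction [6]. The one-loop octet hard function at $Q^2\neq0$ was found in [7], with two integrals evaluated numerically. For off-shell gluons, octet electroproduction has been extended to multiple scattering, but only at tree level [8, 9].

The closest works are those of Nefedov [10, 11], who obtained the virtual correction to $\gamma g^*\to{}^1S_0[8]$ for a real photon, and of Fucilla et al. [12], who completed the NLO impact factors for $S$-wave hadroproduction. To our knowledge, neither the one-loop vertex at $Q^2\ne0$ nor a complete NLO photon impact factor for this channel, at any $Q^2$, has been given. We derive both here.

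Section 2 defines the impact factor. Section 3 contains the calculation. Section 4 presents the result and its checks, and Section 5 concludes.

## 2 Theoretical framework

We work within NRQCD and BFKL factorization, at leading order in the quark velocity. The subprocesses are

$$\gamma^*(q)+g^*(k)\to{}^1S_0[8](P),\tag{1}$$
$$\gamma^*(q)+g^*(k)\to{}^1S_0[8](P)+g(l).\tag{2}$$

No others feed this channel at order $\alpha\alpha_s^2$, since a pair created by a single gluon is in a $^3S_1$ state.

We set $m_c=1$, so that $P^2=4$. Let $n$ be a light-like vector along the proton momentum, and write $a^+=n\cdot a$. The off-shell gluon has $k^+=0$ and polarization $n$. The inelasticity is $z=P^+/q^+$. Bold letters denote transverse vectors, and $u=Q^2$, $t=\mathbf k^2$. With $p=P/2$, and $r=p-k=q-p$ for subprocess (1), define

$$\Delta=1-r^2=2+\frac{t+u}2,\quad \chi=p\cdot r=\frac{t-u}4,\quad \kappa=2p\cdot k=2(1-\chi),\quad G=\chi^2-r^2>0.\tag{3}$$

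Write $\hat a=a_\mu\gamma^\mu$ and $S(v)=(\hat v+1)/(v^2-1)$. The $^1S_0$ projection of a quark line $\Gamma$ is $\langle\Gamma\rangle\propto{\rm tr}[\gamma_5(\hat p+1)\Gamma]$, with the 't Hooft–Veltman $\gamma_5$. Only antisymmetric products of three or four Dirac matrices survive, and $\langle\hat p\Gamma\rangle=-\langle\Gamma\hat p\rangle=\langle\Gamma\rangle$.

For photon polarization $e$, the Born amplitude is

$$\mathcal M_0=\langle\hat nS(r)\hat e+\hat eS(-r)\hat n\rangle=-\frac{2E}\Delta=-\frac{4\,\mathbf k\times\mathbf e}{\Delta},\qquad E=\langle\hat n\hat r\hat e\rangle .\tag{4}$$

The last form fixes our normalization for $p^+=1$. The amplitude vanishes for a longitudinal photon.

Let $\mathcal S(z,\mathbf P)$ describe the measurement in the $\gamma^*p$ frame. The cross section is

$$\sigma[\mathcal S]=\frac{\pi^3\alpha\,\alpha_se_c^2\,\langle\mathcal O(^1S_0[8])\rangle}{m_c^5}\int\frac{d^2\mathbf k}{\pi}\,\mathcal F(x,t)\,\frac2t\,\Phi[\mathcal S].\tag{5}$$

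At leading order, $\Phi=\Phi_0(\mathbf k)\mathcal S(1,\mathbf k)$ with $\Phi_0=|\mathcal M_0|^2/16$. The prefactor is fixed by the collinear Born cross section [4].

At NLO, $\mathcal F$ is the convolution of the BFKL Green function with the proton impact factor, taken at $x=s_0/W^2$. Here $W$ is the $\gamma^*p$ energy and $s_0$ is the BFKL energy scale. The impact factor is defined by [13, 14]

$$\Phi=\Big(\frac{s_0}t\Big)^{\omega}\Big[\Phi_0(\mathbf k)\mathcal S(1,\mathbf k)\Big(1+\frac{\alpha_s}{2\pi}F\Big)+\Phi_{\rm real}\Big]-\frac{\alpha_sN_c}{2\pi^2}\int d^2\mathbf l\,\frac{t\,\Phi_0(\mathbf k-\mathbf l)\,\mathcal S(1,\mathbf k-\mathbf l)}{\mathbf l^2(\mathbf k-\mathbf l)^2}\ln\frac{s_\Lambda^2}{s_0\mathbf l^2}.\tag{6}$$

Real emission is restricted to $(q+k)^2<s_\Lambda$, with $s_\Lambda\to\infty$. The gluon trajectory is $\omega=\alpha_sN_ct^{-\epsilon}/(2\pi\epsilon)$, in $d=4-2\epsilon$ dimensions. We absorb into $\alpha_s$ the factor $(4\pi\mu^2)^\epsilon r_\Gamma$, where $r_\Gamma=\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)/\Gamma(1-2\epsilon)$.

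The function $F$ comes from the one-loop Reggeon vertex $\mathcal M_0(1+\alpha_sF/4\pi)$. This vertex is read off from the Regge form of the amplitude for scattering on a quark, with energy scale $t$. We use one published loop result, the corresponding unrenormalized function for a massless quark [15]:

$$F_q=t^{-\epsilon}\Big[N_c\Big(-\frac1{\epsilon^2}+\frac1{3\epsilon}+\frac{13}{18}+\frac{\pi^2}2\Big)-n_f\Big(\frac1{3\epsilon}+\frac59\Big)+\frac1{N_c}\Big(\frac1{\epsilon^2}+\frac3{2\epsilon}+4\Big)\Big].\tag{7}$$

Here $n_f$ counts massless flavours. Massive loops in the exchanged gluon are process independent and are left to $\mathcal F$. The Coulomb singularity belongs to the NRQCD matrix element and is absent in dimensional regularization at zero relative velocity.

## 3 Matrix elements and differential cross section

We use the Feynman gauge. Diagrams with a reversed quark line contribute equally to (1), so each diagram below is quoted together with its partner, relative to $\mathcal M_0$.

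### Scalar integrals

Let $\int_l=\int d^dl/(i\pi^{d/2}r_\Gamma)$ and $l'=k-l$. The denominators are

$$D_0=l^2,\qquad D_\pm=(l\pm p)^2-1,\qquad D_r=(l+r)^2-1,$$
$$d_1=l^2,\qquad d_2=l'^2,\qquad d_3=(l-p)^2-1,\qquad d_4=(l'-p)^2-1 .$$

They obey $D_++D_-=2D_0$ and $d_1+d_2-d_3-d_4=\kappa$. As usual for quarkonia [11], such relations reduce the boxes to triangles.

The bubble $\int_l1/(D_0D_\pm)$ equals $1/\epsilon+2$, and $B_g=\int_l1/(d_1d_2)=t^{-\epsilon}/[\epsilon(1-2\epsilon)]$. The bubbles with denominators $D_0D_r$, $D_+D_r$ and $D_-D_r$ are $B_i=1/\epsilon+2-h_i$ for $i=r,t,u$ respectively, where

$$h_r=\frac{\Delta\ln\Delta}{\Delta-1},\qquad h_j=\sqrt{1+4/j}\;L_j,\qquad L_j=2\,{\rm arsinh}\frac{\sqrt j}2\qquad(j=t,u).\tag{8}$$

The three triangles are $C_{t,u}=\int_l1/(D_0D_\pm D_r)$ and $T=\int_l1/(d_1d_2d_3)$. With $W_j=1+j\xi(1-\xi)$ and $N=(1-\xi)(1-\xi+\xi\Delta)$, Feynman parameters give

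$$C_j=-\int_0^1d\xi\,\frac{\ln(W_j/\xi\Delta)}{W_j-\xi\Delta},\qquad T=-\int_0^1d\xi\,\frac{\ln(N/\xi t)}{N-\xi t}.\tag{9}$$

These are finite and real, and are standard sums of dilogarithms.

Write $\int_ll/(D_0D_\pm D_r)=\pm X_jp+Y_jr$ and $\int_ll/(d_1d_2d_3)=X_Tp+Y_Tk$. Contracting with the external momenta, and setting $\chi_t=-\chi_u=\chi$, we find

$$Y_j=\frac{\chi_j(h_j-h_r)-h_j-\Delta C_j}{2G},\qquad X_j=\frac{h_j-h_r}2-\chi_jY_j,\tag{10}$$
$$Y_T=\frac{(1-\chi)(\ln t-h_r)+h_r+tT}{2G},\qquad X_T=\frac{\ln t-h_r}2-(1-\chi)Y_T.\tag{11}$$

Split $l=l_\parallel+l_\perp$, with $l_\parallel$ in the plane of $p$ and $r$. Expressing $l\cdot l_\parallel$ through the denominators gives

$$\int_l\frac{l_\perp^2}{D_0D_\pm D_r}=\frac{B_j-\Delta Y_j}2,\qquad\int_l\frac{l_\perp^2}{d_1d_2d_3}=\frac{B_r+tY_T}2 .\tag{12}$$

### Abelian diagrams

A diagram linear in $n$ is proportional to the Levi-Civita tensor contracted with $n,e,p,r$. We may therefore take $n$ and $e$ orthogonal to $p$ and $r$. After averaging over the direction of $l_\perp$, the traces reduce to $\varphi(Z)=\langle\hat nZ\hat e\rangle/E$, with $Z$ built from $\hat p$ and $\hat r$. This functional is fixed by

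$$\varphi(1)=0,\qquad\varphi(\hat r)=1,\qquad\varphi(Z\hat p)=-\varphi(\hat pZ)=\varphi(Z).$$

The quark self-energy is $(2-d)\hat r\,[(1+r^2)B_r-1/\epsilon-1]/(2r^2)+dB_r$. We subtract its on-shell value $3/\epsilon+4$ and insert it in the Born propagator:

$$f_\Sigma=-\frac1\epsilon+\frac{\Delta(h_r-1)}{\Delta-1}+\frac{4h_r}\Delta .\tag{13}$$

The external legs give $-3/\epsilon-4$.

Put $l_\parallel=xp+yr$. Up to terms that vanish with $\epsilon$ after integration, the numerator of the gluon-vertex correction is

$$\begin{aligned}&\langle\gamma^\mu(\hat p+\hat l+1)\hat n(\hat r+\hat l+1)\gamma_\mu(\hat r+1)\hat e\rangle/E\\&\quad=\varphi\big(\{2(\hat r+\hat l_\parallel+1)\hat p+2\hat r\hat l_\parallel+2l_\parallel^2-2\epsilon l^2\}(\hat r+1)\big)\\&\quad=4\chi+4\,l\cdot p+2\,l\cdot r+2\chi x+2y+2l_\parallel^2-2\epsilon l^2 .\end{aligned}\tag{14}$$

The photon vertex follows from $t\leftrightarrow u$. Integration over $D_0D_\pm D_r$ gives

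$$f_j=\frac1\epsilon+(4\chi_j+\Delta)C_j+2\chi_jX_j+(2+\Delta)Y_j+2(h_j-h_r).\tag{15}$$

The numerator of the box is

$$\begin{aligned}&\langle\gamma^\mu(\hat p+\hat l+1)\hat n(\hat r+\hat l+1)\hat e(\hat l-\hat p+1)\gamma_\mu\rangle=-4E+\langle\gamma^\mu\hat l\hat n(\hat r+\hat l)\hat e\hat l\gamma_\mu\rangle\\&\quad=E\Big\{-4+(6-d)\Big[y(D_r+\Delta)-D_0+\frac{4l_\perp^2}{d-2}\Big]\Big\}.\end{aligned}\tag{16}$$

The square bracket has a finite integral, so we set $d=4$ in it. We substitute $l_\perp^2=D_0-x(D_+-D_-)/4-y(D_r-D_0+\Delta)/2$, and the term $y\Delta$ cancels. Using $D_++D_-=2D_0$, the integral of (16) becomes $E\sum_j(C_j+X_j+Y_j-2J_j)$, where

$$J_j=\int_l\frac1{D_0^2D_\pm D_r}=\frac{\Gamma(2+\epsilon)}{r_\Gamma}\int_0^1d\xi\int_0^\infty\frac{d\lambda\,(1+\lambda)^{2\epsilon}}{\lambda^{1+\epsilon}(\lambda W_j+\xi\Delta)^{2+\epsilon}} .$$

The difference $(1+\lambda)^{2\epsilon}-1$ matters only in the corner $\lambda,\xi\to0$, where it contributes $-1/\Delta$. The rest is a beta function times

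$$\int_0^1d\xi\,\xi^{-2-2\epsilon}W_j^\epsilon=-\frac1{1+2\epsilon}-\frac j2+\epsilon j(1-h_j)+O(\epsilon^2).$$

Hence

$$\Delta^2J_j=\Big(1+\frac j2\Big)\Big(\frac1\epsilon-2\ln\Delta\Big)+jh_j-\Delta,\tag{17}$$

and, relative to $\mathcal M_0$,

$$f_\Box=\frac2\epsilon-4-4\ln\Delta+\sum_{j=t,u}\Big[\frac{2jh_j}\Delta-\Delta(C_j+X_j+Y_j)\Big].\tag{18}$$

### Non-abelian diagrams

Charge conjugation allows two gluons to couple to the $\gamma^*\to{}^1S_0[8]$ transition only through $f^{abc}$. We divide the two-gluon exchange with the target at $|l^+|=\delta\,q^+$, and let $\delta\to0$ at fixed $\epsilon<0$.

Above the cut the target is eikonal and produces Lipatov's induced vertex [16]. Together with the three-gluon vertex, this gives

$$\Gamma^{\mu\nu}=2l^+g^{\mu\nu}+2(k^\mu n^\nu-n^\mu k^\nu)+\frac{t\,n^\mu n^\nu}{l^+}+(n^\mu l'^\nu-l^\mu n^\nu),\tag{19}$$

with colour weight $C_A/2$. The last bracket is the pinch part [17]. By the Ward identity, its sum over the orderings on the quark line is $2B_g$ times the Born amplitude, for any projectile.

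Below the cut, the region $|l^-|\lesssim q^-$ cancels between the direct and crossed diagrams, up to a power of $\delta$. For $|l^-|\gg q^-$, the two orderings with adjacent gluons add up to $-\mathcal M_0/l^-$, while the third falls as $1/(l^-)^2$. Thus this part is also the Born amplitude times a factor independent of the projectile. The same holds for the gluon self-energy and the target vertex correction.

We collect these contributions and the pinch part in a single function $U$, to be fixed from (7). Only the first three terms of (19) need to be calculated.

Put $\alpha=l^+/p^+$, and now let $l_\parallel=xp+yk$. In the vertex diagram $\Gamma^{\mu\nu}\langle\gamma_\mu S(p-l)\gamma_\nu S(r)\hat e\rangle/(d_1d_2)$, the three terms give the numerators

$$2l_\perp^2,\qquad\varphi\big((2[\hat k,\hat p-\hat l_\parallel]-4\hat k)(\hat r+1)\big)=2\kappa+4(1+\chi)x,\qquad\frac{2t(1-\alpha)}\alpha .$$

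Therefore, with $H_T=\int_l1/(\alpha\,d_1d_2d_3)$,

$$g_1=\frac1\epsilon+2-h_r+2(\kappa-t)T+4(1+\chi)X_T+tY_T+2tH_T .\tag{20}$$

The box is $\Gamma^{\mu\nu}\langle\gamma_\mu S(p-l)\hat eS(l'-p)\gamma_\nu\rangle/(d_1d_2)$. The first two terms of (19) have finite integrals, with numerators $-2l_\perp^2E$ and $2(l_\parallel^2+l_\parallel'^2+\Delta)E$.

The third term can also only be proportional to $E$, so we take $e$ orthogonal to $p,r,n$. In the frame $\mathbf p=0$,

$$t\,\langle\hat n(\hat p-\hat l+1)\hat e(\hat l'-\hat p+1)\hat n\rangle=2Ep^+[(1-\alpha)t-2\,\mathbf l\cdot\mathbf k]=2Ep^+(d_1-d_2-\alpha\Delta).$$

The scalar box cancels in the sum of the three terms. Using the symmetry $l\leftrightarrow l'$, the relation $d_1+d_2-d_3-d_4=\kappa$ and (12), we get

$$\begin{aligned}g_2&=-\Delta\int_l\frac{d_1+d_2-3l_\perp^2+(d_1-d_2)/\alpha}{d_1d_2d_3d_4}\\&=-2\Delta C_u+\frac{3\Delta}\kappa\big(h_r-h_u-\Delta Y_u-tY_T\big)+2\Delta H_u,\end{aligned}\tag{21}$$

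where $H_u=\int_l1/(\alpha\,d_1d_3d_4)$.

It remains to find $H_u$ and $H_T$, with $|\alpha|>2\delta$. Since $n^2=0$, the fraction $\alpha$ is simply replaced by its value after the Feynman shift:

$$\begin{aligned}H_u&=-\frac{\Gamma(1+\epsilon)}{r_\Gamma}\,{\rm PV}\!\int_0^1\frac{d\xi}{1-2\xi}\int_0^\infty\frac{d\lambda\,(1+\lambda)^{2\epsilon}}{[\lambda(\lambda W_u+\xi\Delta)]^{1+\epsilon}},\\H_T&=-\frac{\Gamma(1+\epsilon)}{r_\Gamma}\int_0^1d\xi\int_{2\delta}^\infty\frac{d\lambda}\lambda\,\frac{(1+\lambda)^{2\epsilon}}{[\lambda^2+\lambda\xi\Delta+\xi(1-\xi)t]^{1+\epsilon}} .\end{aligned}\tag{22}$$

In both integrals, dropping $(1+\lambda)^{2\epsilon}$ causes an error $O(\epsilon)$.

In $H_u$ the $\lambda$ integral is then a beta function. The remaining integral is

$${\rm PV}\!\int_0^1d\xi\,\frac{\xi^{-1-2\epsilon}W_u^\epsilon}{1-2\xi}=-\frac1{2\epsilon}+\frac\epsilon2(L_u^2+\pi^2)+O(\epsilon^2).$$

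Here we used $\int_0^1d\xi\,\ln W_u/\xi=L_u^2/2$ and ${\rm PV}\!\int_0^1d\xi\,\ln\xi/(1-2\xi)=-\pi^2/8$. Thus

$$2\Delta H_u=-Z_\Delta+L_u^2+\pi^2,\qquad Z_\Delta=\frac{\Gamma(1-\epsilon)\Gamma(1+2\epsilon)}{\epsilon^2r_\Gamma}\,\Delta^{-2\epsilon}.\tag{23}$$

In $H_T$ we treat $\Delta$ as an independent variable. At $\Delta=0$ the integrations are elementary:

$$2tH_T\big|_{\Delta=0}=t^{-\epsilon}\Big[\frac2{\epsilon^2}-\frac4\epsilon\ln\frac{2\delta}{\sqrt t}+\frac{\pi^2}3\Big].$$

The $\Delta$ derivative needs no cutoff. Substituting $\lambda=\sqrt t\,\xi\rho$ and $A=\rho^2+\rho\Delta/\sqrt t$, we have

$$\frac{\partial(2tH_T)}{\partial\Delta}=\frac{2\,\Gamma(2+\epsilon)}{r_\Gamma\,t^{1/2+\epsilon}}\int_0^\infty d\rho\int_0^1\frac{d\xi\,\xi^{-\epsilon}}{(1-\xi+\xi A)^{2+\epsilon}} .$$

The $\xi$ integral equals $A^{-1-\epsilon}/(1+\epsilon)+O(\epsilon\ln A/(A-1))$, and the error term is integrable over $\rho$ and $\Delta$. Integrating the main term over $\rho$, and then over $\Delta$ from zero, gives exactly $+Z_\Delta$. So $Z_\Delta$ cancels in the sum:

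$$2tH_T+2\Delta H_u=t^{-\epsilon}\Big[\frac2{\epsilon^2}+\frac2\epsilon\ln\frac t4-\frac4\epsilon\ln\delta\Big]+L_u^2+\frac{4\pi^2}3 .\tag{24}$$

To fix $U$, we repeat the calculation for a massless quark with the same $q^+$ and the same cut. Its abelian vertex, $(C_F-C_A/2)\,t^{-\epsilon}(-2/\epsilon^2-3/\epsilon-8)$, is the $1/N_c$ term of (7). The first two terms of (19) give $B_g$ and $-4B_g$. The third gives

$$\frac4\epsilon t^{-\epsilon}\int_\delta^1\frac{d\alpha}\alpha(1-\alpha)^{-2\epsilon}=-\frac4\epsilon t^{-\epsilon}\ln\delta+\frac{4\pi^2}3 .$$

Subtracting the abelian vertex and $C_A/2$ times these three terms from (7), we find

$$U=t^{-\epsilon}\Big[-\frac{C_A}{\epsilon^2}+\frac{2C_A}\epsilon\ln\delta+\frac{\beta_0}{2\epsilon}+K\Big],\qquad K=\Big(\frac{67}{18}-\frac{\pi^2}6\Big)C_A-\frac59n_f,\tag{25}$$

with $\beta_0=(11C_A-2n_f)/3$.

The full unrenormalized correction is

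$$F=C_F\Big(f_\Sigma+f_u-\frac3\epsilon-4\Big)+\Big(C_F-\frac{C_A}2\Big)(f_t+f_\Box)+\frac{C_A}2(g_1+g_2)+U .$$

The double poles and $\ln\delta$ cancel. After $\overline{\rm MS}$ renormalization of the coupling,

$$F=C_A\frac{t^{-\epsilon}}\epsilon\Big(\ln\frac t4-1\Big)+V,\tag{26}$$

where the finite part $V$ is written out in (34).

### Real emission

The amplitude of (2) is known, including multiple scattering [9]. We derive a short form of it in which the singular limits are explicit.

Boost to the frame $p^+=1$, $\mathbf p=0$, and continue to denote by $\mathbf P$ the meson momentum in the $\gamma^*p$ frame. Define

$$w=l^+=\frac{2(1-z)}z,\qquad w_1=w+1,\qquad w_2=w+2=q^+,\qquad\mathbf l=\mathbf k-\frac{\mathbf P}z,$$
$$\mathbf a=\frac{\mathbf q}{w_2}=-\frac{\mathbf P}2,\qquad\mathbf b=\frac{\mathbf l}w,\qquad\mathbf c=\mathbf k+\mathbf a,\qquad\mathbf d=\mathbf k+\mathbf b .$$

The denominators are

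$$\begin{aligned}D_1&=(p-q)^2-1=-w_2(1+\mathbf a^2)-uw_1/w_2,&D_3&=(p+l)^2-1=w(1+\mathbf b^2),\\D_2&=(p-k)^2-1=-4-t-u-D_1-D_3,&D_g&=(k-l)^2=4+u+2D_1 .\end{aligned}\tag{27}$$

We choose $e^+=\eta^+=0$, where $\eta$ is the gluon polarization. The induced vertex then drops out, and we can use two-component light-cone spinors [18], with the following rules.

- With $\pi(v)=(\boldsymbol\sigma\cdot\mathbf v+\sigma_3)/v^+$, a vertex is $V_e(v',v)=2p\cdot e-\pi(v')\,\boldsymbol\sigma\cdot\mathbf e-\boldsymbol\sigma\cdot\mathbf e\,\pi(v)$. The off-shell gluon has $V_n=2$.
- An internal line gives $v^+/(v^2-1)$.
- Adjacent photon and real-gluon vertices also have the instantaneous term $(\boldsymbol\sigma\cdot\mathbf e)(\boldsymbol\sigma\cdot\boldsymbol\eta)/v^+$, with the factors in their order along the line.
- The $^1S_0$ amplitude is the coefficient of $i\sigma_3$.

These rules reproduce (4). The vertices we need are

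$$\begin{aligned}w_1V_e(p,p-q)&=w\,\mathbf a\cdot\mathbf e+w_2\sigma_3(i\,\mathbf a\times\mathbf e-\boldsymbol\sigma\cdot\mathbf e),\\w_1V_e(p-k,-p-l)&=w\,\mathbf c\cdot\mathbf e+w_2\sigma_3(i\,\mathbf c\times\mathbf e-\boldsymbol\sigma\cdot\mathbf e),\\w_1V_e(q-p,-p)&=w\,\mathbf a\cdot\mathbf e-w_2\sigma_3(i\,\mathbf a\times\mathbf e+\boldsymbol\sigma\cdot\mathbf e),\\w_1V_\eta(-p-l,-p)&=w_2\,\mathbf b\cdot\boldsymbol\eta-w\sigma_3(i\,\mathbf b\times\boldsymbol\eta+\boldsymbol\sigma\cdot\boldsymbol\eta),\\w_1V_\eta(p-k,q-p)&=w_2\,\mathbf d\cdot\boldsymbol\eta+w\sigma_3(i\,\mathbf d\times\boldsymbol\eta-\boldsymbol\sigma\cdot\boldsymbol\eta).\end{aligned}\tag{28}$$

The colour factor is a commutator. Its coefficient is the sum of the orderings $(\gamma^*g^*g)$, $(g^*\gamma^*g)$, $(g^*g\gamma^*)$ and the three-gluon diagram. The last is the Born trace with $k$ replaced by $k-l$ and $n$ by the current $-2[w\eta-(\mathbf k\cdot\boldsymbol\eta)n]/D_g$.

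Define

$$\Omega(\mathbf x,\mathbf y)=w_2^2(\mathbf x\times\mathbf e)(\mathbf y\cdot\boldsymbol\eta)-w^2(\mathbf x\cdot\mathbf e)(\mathbf y\times\boldsymbol\eta)-ww_2\,\mathbf e\times\boldsymbol\eta .$$

For a transverse photon, multiplying out (28) gives

$$\begin{aligned}\mathcal M_1={}&\frac{2\,\Omega(\mathbf a,\mathbf b)}{D_1D_3}-\frac2{w_1D_2}\Big[\frac{\Omega(\mathbf c,\mathbf b)}{D_3}+\frac{\Omega(\mathbf a,\mathbf d)}{D_1}+2\,\mathbf e\times\boldsymbol\eta\Big]\\&+\frac{4\,[w_2\Omega(\mathbf a,\mathbf a)+w(D_1+2w_2)\,\mathbf e\times\boldsymbol\eta]}{w_1D_1D_g}.\end{aligned}\tag{29}$$

A longitudinal photon is represented by $e=Qn/w_2$, so that $V_e=2Q/w_2$ and

$$\mathcal M_1=\frac{4Qw}{w_2}\Big[-\frac{w_1\mathbf b}{D_1D_3}+\frac{\mathbf b}{D_2D_3}+\frac{\mathbf d}{D_1D_2}-\frac{2w_2\mathbf a}{D_1D_g}\Big]\times\boldsymbol\eta .\tag{30}$$

Other photon polarizations follow by linearity.

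The coupling and colour give $4\pi\alpha_sN_c$, and the phase space is $dz\,d^2\mathbf P/[16\pi^3z(1-z)]$. The amplitude must be multiplied by $z$ to restore the Born normalization $q^+=2$. Since $d^2\mathbf P=z^2d^2\mathbf l$,

$$\Phi_{\rm real}=\frac{\alpha_sN_c}{\pi^2}\int d^2\mathbf l\int\frac{dz}{1-z}\,f(z,\mathbf l),\qquad f=\frac{z^3}{64}\sum_\eta|\mathcal M_1|^2\,\mathcal S\big(z,z(\mathbf k-\mathbf l)\big).\tag{31}$$

### Cancellation of the divergences

We take $t>0$ and a bounded $\mathcal S$ that is smooth near $z=1$. The amplitude is bounded away from $w=|\mathbf l|=0$, and it falls at least as $1/\mathbf P^2$ at large $\mathbf P$. Two limits need attention.

For $w\to0$ at fixed $\mathbf l$, (29) becomes the Born amplitude at momentum $\mathbf P$ times the Lipatov vertex $-2(\mathbf l/\mathbf l^2+\mathbf P/\mathbf P^2)\cdot\boldsymbol\eta$, and (30) vanishes. Hence

$$f(1,\mathbf l)=\frac{t\,\Phi_0(\mathbf k-\mathbf l)\,\mathcal S(1,\mathbf k-\mathbf l)}{\mathbf l^2(\mathbf k-\mathbf l)^2}.\tag{32}$$

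The restriction on $(q+k)^2$ becomes $1-z>\mathbf l^2/s_\Lambda$. Adding the last term of (6) to (31) therefore removes $s_\Lambda$ and leaves $(\alpha_sN_c/\pi^2)\int d^2\mathbf l\,I(\mathbf l)$, where

$$I(\mathbf l)=\int_0^1dz\,\frac{f(z,\mathbf l)-f(1,\mathbf l)}{1-z}+\frac12f(1,\mathbf l)\ln\frac{s_0}{\mathbf l^2}.$$

Next let $\varrho^2=\mathbf l^2+w^2\to0$. Then $D_3=\varrho^2/w$, $\mathbf c=-\mathbf a+O(\varrho)$, $D_1-D_3=D_2+O(\varrho)$ and $1/D_2=O(w/(w+\mathbf l^2))$. These relations give

$$\mathcal M_1=\frac{8\,\mathbf k\times\mathbf e}\Delta\,\frac{\mathbf l\cdot\boldsymbol\eta}{\varrho^2}+R .$$

The remainder $R$ is bounded and differs from its value at $w=0$ by $O(w/(w+\mathbf l^2))$. It therefore contributes only $O(\ln|\mathbf l|/|\mathbf l|)$ to $I$, which is integrable. The first term is the universal eikonal current and has the same form in $d$ dimensions. For it we use

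$$\int_0^1\frac{dz}{1-z}\Big[\frac{\mathbf l^2}{(\mathbf l^2+4(1-z)^2)^2}-\frac1{\mathbf l^2}\Big]=-\frac1{2\mathbf l^2}\Big[\ln\Big(1+\frac4{\mathbf l^2}\Big)+\frac4{4+\mathbf l^2}\Big].$$

The logarithms of $\mathbf l^2$ cancel in $I$. Its only non-integrable part is

$$I_0(\mathbf l)=\Phi_0(\mathbf k)\,\mathcal S(1,\mathbf k)\,\frac{\ln(s_0/4)-1}{2\mathbf l^2}.$$

In $d$ dimensions, $\int_{\mathbf l^2<t}d^2\mathbf l/(\pi\mathbf l^2)$ becomes $-t^{-\epsilon}/\epsilon$. Relative to the Born term, $I_0$ thus contributes

$$-\frac{\alpha_sN_c}{2\pi}\,\frac{t^{-\epsilon}}\epsilon\Big(\ln\frac{s_0}4-1\Big).$$

This cancels exactly the sum of $\omega\ln(s_0/t)$ and the pole term of (26).

## 4 Results and discussion

The NLO impact factor to be used in (5) is

$$\boxed{\begin{aligned}\Phi[\mathcal S]={}&\Phi_0(\mathbf k)\,\mathcal S(1,\mathbf k)\Big(1+\frac{\alpha_s}{2\pi}V\Big)\\&+\frac{\alpha_sN_c}{\pi^2}\int d^2\mathbf l\,\Big\{\int_0^1dz\,\frac{f(z,\mathbf l)-f(1,\mathbf l)}{1-z}+\frac12f(1,\mathbf l)\ln\frac{s_0}{\mathbf l^2}-\theta(t-\mathbf l^2)\,I_0(\mathbf l)\Big\},\end{aligned}}\tag{33}$$

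with $f$ given by (29)–(32) and

$$\boxed{\begin{aligned}V={}&C_F(\bar f_\Sigma+\bar f_u-4)+\Big(C_F-\frac{C_A}2\Big)(\bar f_t+\bar f_\Box)\\&+\frac{C_A}2\Big(\bar g_1+\bar g_2+L_u^2+\frac{4\pi^2}3-2\ln t\Big)+K+\frac{\beta_0}2\ln\frac{\mu_R^2}t .\end{aligned}}\tag{34}$$

A bar means that the $1/\epsilon$ term and any $H$ term are omitted from (13), (15), (18), (20) or (21). All momenta are in units of $m_c$.

The integral in (33) converges in four dimensions when $z$ is integrated first. No parameter like $q^2_{\rm reg}$ remains, and bins containing $z=1$ are defined on the same footing as the others.

We now give several checks. Write $V=C_FV_F+C_AV_A+K+(\beta_0/2)\ln(\mu_R^2/t)$. The function $V_F$ is the correction to the $\gamma^*\gamma^*\to\eta_c$ form factor, which is already known [19]. The new function is $V_A(t,u)$.

**Apparent pole.** At $\kappa=0$ we have $C_u=T$ and $G=\Delta=t$. The bracket in (21) then vanishes by (10) and (11), so $V$ is regular there.

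**On-shell diagrams.** At $t=u=0$ we have $C_j=-\pi^2/8$, and

$$f_\Sigma=-\frac1\epsilon-2+8\ln2,\qquad f_j=\frac1\epsilon+\frac{\pi^2}4-4\ln2,\qquad f_\Box=\frac2\epsilon-4 .$$

After halving them and changing the reference scale from $m_c$ to $2m_c$, these are the entries b, d and a of Table 1 in [4], apart from the Coulomb term. They give $V_F=\pi^2/2-10$.

**Real photon.** At $u=0$, with $\tau=t/4$,

$$\begin{aligned}V_F={}&(4\tau-2)C_t-2C_u+\frac{6\tau h_t}{1+\tau}-\frac{4\tau(3\tau+2)}{(2\tau+1)^2}\ln\Delta-\frac{2\tau+2}{2\tau+1}-8,\\V_A={}&(1-2\tau)C_t+\frac{(1+\tau)(1+2\tau)}{1-\tau}C_u+\frac{2(\tau^4-4\tau^3-6\tau^2-4\tau+1)}{(1-\tau)(1+\tau)^2}T\\&-\frac{3\tau h_t}{1+\tau}+\frac{2(3\tau^2+3\tau+1)}{(1+\tau)(2\tau+1)}\ln\Delta-\frac{1+\tau^2}{(1+\tau)^2}\ln t+3+\frac{2\pi^2}3 .\end{aligned}\tag{35}$$

We compared the pole, the single logarithms and the rational terms with Eqs. (16)–(20) of [10]. For this one must add the external legs to that result and remove half of the Reggeon self-energy. They agree, except that the $C_F$ constant printed in [10] is larger by 2. Our constant is the one required by [4].

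The rational coefficients of $C_t$, $C_u$ and $T$ in (35) also appear as coefficients of the dilogarithms in [10]. We have not converted the full dilogarithmic part to the basis used there.

**Small transverse momentum.** For $t\to0$ at any $Q^2$,

$$\Delta C_t\to{\rm Li}_2(1-\Delta)-\frac{\pi^2}6,\qquad-\Delta T\simeq\frac12\ln^2\frac{\Delta^2}t+\frac{\pi^2}2+{\rm Li}_2(1-\Delta).$$

Therefore

$$V_A\simeq-\frac12\ln^2\frac{\Delta^2}t-\ln t+3+C_u+(1-\Delta)C_t+\frac{L_u^2}2-\frac{3uh_u}{2\Delta}+\Big(3-\frac4\Delta\Big)h_r .\tag{36}$$

The scale in the double logarithm is $m_c^2\Delta^2=(m_\psi^2+Q^2)^2/m_\psi^2$. This is the hard scale found in the on-shell calculation [7].

At $u=0$, (36) becomes $-\frac12\ln^2\tau-\ln\tau+3$. The constant 3 is the on-shell constant of [4], converted to our $r_\Gamma$ normalization.

**Real amplitude.** At $\mathbf k=0$ we have $w\mathbf b=w_2\mathbf a$, $D_1-D_3=w_1D_2$ and $D_g=wD_2$. Both (29) and (30) then vanish, as gauge invariance requires.

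For a test away from all singular limits, take $u=0$, $z=1/2$, $\mathbf a=(1,0)$, and expand (29) to first order in $\mathbf k$. The four nonzero coefficients are $(16,-11,-21,-24)/45$. Multiplying the sum of their squares by $(p\cdot k)^2=9$ and dividing by its Born value 8 gives $1394/1800$. This equals the known on-shell ratio [20],

$$\frac{2s'u'(m_\psi^8+s'^4+t'^4+u'^4)}{t'(s'+t')^2(t'+u')^2(u'+s')^2},$$

at the corresponding Mandelstam values $(s',t',u')=(24,-12,-8)$.

Equation (33) is a fixed-order result. For a narrow bin $z>z_0$ it contains the relative correction $-(\alpha_sN_c/\pi)\ln^2(1-z_0)$, which comes from the eikonal term of $\mathcal M_1$. Very close to the endpoint, resummation and shape functions [21] are still needed.

## 5 Conclusion

We have obtained the complete NLO $k_T$-factorization impact factor for $^1S_0[8]$ electroproduction, Eqs. (33) and (34), for all photon polarizations and arbitrary $Q^2$, $k_T$ and $m_c$. In this channel it replaces the infrared cutoff of [3] by a calculated cancellation. It also extends the virtual correction of [10, 11] to virtual photons and completes it with real emission.

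The $^3P_J[8]$ channels enter at the same order in the velocity expansion, and their one-loop vertices are not calculated here. They are needed for a full NLO comparison with HERA data, together with a gluon density defined in the scheme (6). We have made no such numerical comparison.

## References

1. G. T. Bodwin, E. Braaten, G. P. Lepage, Phys. Rev. D 51 (1995) 1125.
2. S. Catani, M. Ciafaloni, F. Hautmann, Nucl. Phys. B 366 (1991) 135; J. C. Collins, R. K. Ellis, Nucl. Phys. B 360 (1991) 3.
3. S. P. Baranov, N. P. Zotov, hep-ph/0302022.
4. F. Maltoni, M. L. Mangano, A. Petrelli, hep-ph/9708349.
5. M. Butenschoen, B. A. Kniehl, arXiv:0909.2798.
6. Z. Sun, H.-F. Zhang, arXiv:1705.05337.
7. M. G. Echevarria, R. Kishore, S. F. Romera, arXiv:2510.11809.
8. V. Cheung, Z.-B. Kang, F. Salazar, R. Vogt, arXiv:2409.04080.
9. Z.-B. Kang, E. Li, F. Salazar, arXiv:2310.12102.
10. M. A. Nefedov, arXiv:2309.09608.
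11. M. A. Nefedov, JHEP 12 (2024) 129, arXiv:2408.06234.
12. M. Fucilla, J.-P. Lansberg, M. Nefedov, L. Szymanowski, S. Wallon, JHEP 05 (2026) 164, arXiv:2601.04142.
13. V. S. Fadin, R. Fiore, Phys. Lett. B 440 (1998) 359; V. S. Fadin, R. Fiore, M. I. Kotsky, A. Papa, Phys. Rev. D 61 (2000) 094005.
14. F. G. Celiberto, M. Fucilla, D. Yu. Ivanov, M. M. A. Mohammed, A. Papa, arXiv:2205.02681.
15. V. S. Fadin, R. Fiore, A. Quartarolo, Phys. Rev. D 50 (1994) 2265.
16. L. N. Lipatov, Nucl. Phys. B 452 (1995) 369.
17. J. M. Cornwall, J. Papavassiliou, Phys. Rev. D 40 (1989) 3474.
18. J. B. Kogut, D. E. Soper, Phys. Rev. D 1 (1970) 2901; G. P. Lepage, S. J. Brodsky, Phys. Rev. D 22 (1980) 2157.
19. I. Babiarz et al., arXiv:2509.15310.
20. P. Ko, J. Lee, H. S. Song, Phys. Rev. D 54 (1996) 4312; M. Beneke, M. Krämer, M. Vänttinen, Phys. Rev. D 57 (1998) 4258.
21. S. Fleming, A. K. Leibovich, T. Mehen, Phys. Rev. D 74 (2006) 114004.
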